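\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\O{\Omega}
\def\R{{\mathbb R}}
\def\a{\alpha}
\def\l{\lambda}
\def\w{\omega}
\def\ve{\varepsilon}
\def\E{{\mathcal E}}
\def\D{{\mathcal D}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Weyl's law on H\"older domains]{Weyl's law for the Maxwell and Lam\'e equations on domains with a H\"older boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Maxwell compactness property, Korn inequality, Piola transform, eigenvalue asymptotics}
\subjclass[2020]{Primary 35P20; Secondary 35Q61, 74B05}

\begin{abstract}
We count the eigenfrequencies of a perfectly conducting cavity and of a free elastic body whose boundary is not Lipschitz. We first prove that the Maxwell compactness property holds in every bounded domain with a continuous boundary.

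For H\"older-$\alpha$ domains we obtain Weyl's formula with remainder $O(\lambda^{2/\alpha})$ for the Maxwell equations in $\mathbb R^3$, and with remainder $O(\lambda^{(n-1)/(2\alpha-1)})$, $\alpha>1/2$, for the Lam\'e equations in $\mathbb R^n$. Both exponents are attained.

It follows that Weyl's law holds in all H\"older-$\alpha$ cavities if and only if $\alpha>2/3$, and in all H\"older-$\alpha$ elastic bodies if and only if $\alpha>1-\frac1{2n}$.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the distribution of electromagnetic and elastic eigenfrequencies in rough domains. Given a bounded domain $\O\subset\R^3$, let $N_M(\l)$ be the number of frequencies in $(0,\l]$ of the cavity $\O$ with perfectly conducting walls. For smooth boundaries, Weyl's law \cite{We1} states that
\begin{equation}\label{wM}
N_M(\l)\sim\frac{|\O|}{3\pi^2}\,\l^3 .
\end{equation}
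For a smooth elastic body $\O\subset\R^n$ with a traction free boundary, unit density and Lam\'e constants $\mu,\nu$, the corresponding law (see \cite{We2}) is
\begin{equation}\label{wL}
N_L(\l)\sim c_L|\O|\l^n,\qquad
c_L=\frac{|B_1|}{(2\pi)^n}\Big(\frac{n-1}{\mu^{n/2}}+\frac1{(2\mu+\nu)^{n/2}}\Big),
\end{equation}
where $B_1$ is the unit ball.

How much smoothness such laws require is well understood for scalar problems. The Dirichlet Laplacian needs none. For the Neumann Laplacian in a H\"older-$\a$ domain, Netrusov and Safarov \cite{NS} proved Weyl's formula with the order sharp remainder $O(\l^{(n-1)/\a})$.

For the Maxwell equations, even the discreteness of the spectrum is an issue, since fields of finite energy need not belong to $H^1$. Discreteness amounts to the compactness of the imbedding of $H_0(\curl)\cap H(\di)$ in $L^2$. This was proved by Weck \cite{W1} for a class of piecewise smooth domains, by Weber \cite{Wb} under a cone condition, and by Picard \cite{P} for weakly Lipschitz domains. Cusps of order less than two were treated by Witsch \cite{Wi}, and further classes of irregular boundaries in \cite{PWW}. In contrast, Rellich's theorem only needs a continuous boundary. The law (\ref{wM}) was extended to Lipschitz domains by Birman and Filonov \cite{BF}; see also \cite{BS,F,V}.

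In elasticity the obstruction is that Korn's inequality fails in the presence of external cusps. The spectrum is still discrete for cusps of order less than two \cite{W2}, but not for sharper ones \cite{N}. Weighted substitutes of Korn's inequality were obtained in \cite{ADL} for H\"older domains, and by Dur\'an and L\'opez Garc\'\i a \cite{DL} for power type cusps.

This leaves two questions which, as far as we know, have not been answered. Is a continuous boundary enough for the Maxwell compactness property? And for which H\"older exponents are (\ref{wM}) and (\ref{wL}) true? We answer both. The compactness property holds in every bounded domain with a continuous boundary, in all dimensions and for forms of all degrees. In a H\"older-$\a$ domain,
\[
N_M(\l)=\frac{|\O|}{3\pi^2}\l^3+O(\l^{2/\a}),\qquad
N_L(\l)=c_L|\O|\l^n+O\big(\l^{\frac{n-1}{2\a-1}}\big),
\]
the second formula for $\a>1/2$. For each $\a<1$ in these ranges there are domains where the remainders have exactly these orders. Thus, in $\R^3$, the critical exponent is $2/3$ for (\ref{wM}) and $5/6$ for (\ref{wL}).

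Our approach partly resembles the method of \cite{DL}. There, a cone is sent onto a cusp by the map $\hat x\mapsto\hat x^\a$ in one variable. Vector fields are moved by the Piola transform, which respects the divergence, and the whole loss is recorded in a weight. A general H\"older boundary cannot be straightened by one such map. However, the differential of that map turns a cube of side $t^{1/\a}$ into a box of height about $t$, and boxes of this shape fit at depth $t$ under any H\"older-$\a$ graph. We apply Piola transforms at each of these scales. The resulting weight is the reciprocal of the volume of a box, and its integral bounds the number of boundary modes.

Three further ingredients come from elsewhere. The averaging of pull-backs is an anisotropic version of de Rham's regularization \cite{dR}. Decompositions of a H\"older subgraph into boxes were used in \cite{NS,Lg}. In the interior we use the wave equation method, as in \cite{Se,Sa}.

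Section \ref{s2} reduces the eigenvalue asymptotics to an approximation property and describes the domains which will show that our results are optimal. Section \ref{s3} contains two auxiliary results on Piola transforms. The approximation property is proved in Section \ref{s4}, which is the core of the paper. Sections \ref{s5} and \ref{s6} give the applications to the Maxwell and Lam\'e equations.

Throughout, $n\ge2$, $x=(x',x_n)$, and $\delta(x)=\dist(x,\partial\O)$. We say that the bounded domain $\O$ has a \emph{continuous boundary} if $\overline\O$ is covered by finitely many bounded open sets $U_i$ such that, in suitable Cartesian coordinates,
\begin{equation}\label{chart}
\O\cap U_i=G_i\cap U_i,\qquad G_i=\{x\in\R^n:x_n<\phi_i(x')\},
\end{equation}
with $\phi_i$ bounded and continuous on $\R^{n-1}$. For a ball $U_i\subset\O$ one takes $\phi_i$ constant. The domain is \emph{H\"older-$\a$} if the $\phi_i$ are H\"older continuous with exponent $\a$. Unless otherwise stated, $0<\a<1$. We fix a ball $B$ containing the unit neighborhood of every $U_i$. In a H\"older-$\a$ domain, (\ref{chart}) gives
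\begin{equation}\label{tube}
|\{x\in B:\delta(x)<t\}|\le Ct^\a,\qquad t>0 .
\end{equation}
Norms and scalar products are those of $L^2$, and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. The letters $c,C$ denote positive constants which may depend on the domain and on the equation.

\section{General analysis of the counting function}\label{s2}

The aim of this section is to isolate what has to be proved near the boundary. Both of our problems fit in the following setting.

Let $P=\sum P_i\partial_i$ be a system with constant coefficients acting on $\R^q$-valued functions, such that $P(\xi)=\sum\xi_iP_i$ is injective for $\xi\ne0$. Let $V$ be a space with
\[
C_0^\infty(\O)^q\subset V\subset\{u\in L^2(\O)^q:Pu\in L^2\}.
\]
We assume that $V$ is closed for the norm $\|u\|+\|Pu\|$ and stable under multiplication by Lipschitz functions on $\R^n$. Call $A$ the self-adjoint operator associated with the form $\|Pu\|^2$ on $V$, and $\E_\l$ its spectral projection for $[0,\l^2]$.

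If $V$ is compactly imbedded in $L^2$, there is an orthonormal basis with $Au_j=\l_j^2u_j$, $\l_j\ge0$, and the $u_j$ are smooth in $\O$. We then define
\[
e(x,\l)=\sum_{\l_j\le\l}|u_j(x)|^2,\qquad
N(\l)=\int_\O e(x,\l)\,dx,\qquad
R(\l)=\int_{\O\cap\{\delta<1/\l\}}e(x,\l)\,dx .
\]
So $N$ is the counting function and $R$ is the contribution of the boundary layer. Let $n_P(\xi)$ be the number of eigenvalues of $P(\xi)^TP(\xi)$ not exceeding $1$, and put $c_P=(2\pi)^{-n}\int n_P(\xi)\,d\xi$.

The next two lemmas are standard. We prove them to make clear that the boundary plays no role.

\begin{lemma}\label{taub}
Let $m,m_0$ be finite non-negative measures on $\R$ whose Fourier transforms agree on $[-1,1]$. If $m_0([s-1,s+1])\le M(1+|s|)^{n-1}$ for all $s$, then
\[
|m([-\l,\l])-m_0([-\l,\l])|\le C_nM(1+\l)^{n-1},\qquad\l\ge0 .
\]
\end{lemma}

\begin{proof}
Take an even Schwartz function $\theta\ge0$, positive on $[-1,1]$, with integral one and with $\hat\theta$ supported in $[-1,1]$. Then $m*\theta=m_0*\theta\le CM(1+|s|)^{n-1}$. Hence $m$ satisfies the same local bound as $m_0$, up to a constant. For $I=[-\l,\l]$ we have
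\[
|1_I-1_I*\theta|(s)\le C(1+\dist(s,\partial I))^{-n-1}.
\]
Therefore $m(I)$ and $m_0(I)$ both differ from $\int_Im*\theta$ by at most $CM(1+\l)^{n-1}$.
\end{proof}

\begin{lemma}\label{interior}
Assume that $V$ is compactly imbedded in $L^2$. If $x\in\O$ and $\l\delta(x)\ge1$, then
\[
|e(x,\l)-c_P\l^n|\le C\l^{n-1}/\delta(x).
\]
\end{lemma}

\begin{proof}
Let $A_0=P^*P$ on $\R^n$. By the Paley--Wiener theorem there is $c_*>0$ such that $\cos(t\sqrt{A_0})$ enlarges supports by at most $c_*|t|$. Let $\rho_\epsilon\ge0$ be a mollifier supported in $B(0,\epsilon)$, with $\epsilon<\delta(x)/2$, and put $f_i=\rho_\epsilon(\cdot-x)e_i$ for $1\le i\le q$.

For $|t|\le T=\delta(x)/(2c_*)$, the function $\cos(t\sqrt{A_0})f_i$ belongs to $C_0^\infty(\O)^q$, where $A=A_0$. By uniqueness for the abstract wave equation, it equals $\cos(t\sqrt A)f_i$. Let $m$ and $m_0$ be the even non-negative measures whose Fourier transforms are
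\[
\sum_i\langle\cos(t\sqrt A)f_i,f_i\rangle\qquad\text{and}\qquad\sum_i\langle\cos(t\sqrt{A_0})f_i,f_i\rangle .
\]
These transforms agree on $[-T,T]$. Moreover,
\[
m([-\l,\l])=\sum_{\l_j\le\l}\sum_i\langle f_i,u_j\rangle^2,\qquad
m_0([-\l,\l])=\frac1{(2\pi)^n}\int|\hat\rho_\epsilon(\xi)|^2n_P(\xi/\l)\,d\xi ,
\]
and $m_0$ has a density bounded by $C|s|^{n-1}$, uniformly in $\epsilon$. After a dilation by $T$, Lemma \ref{taub} bounds the difference of these two quantities by
\[
CT^{-n}(1+T\l)^{n-1}\le C\l^{n-1}/\delta(x).
\]
Now let $\epsilon\to0$.
\end{proof}

We call $\chi:\R^n\to(0,1]$ an \emph{$h$-weight} if it is Lipschitz and $|\nabla\chi|\le\chi/h$. Then $\chi(z)\le e^{|z-x|/h}\chi(x)$ for all $x,z$. The following two conditions will replace the Gaffney and Korn inequalities.

\smallskip
\noindent(A) For every small $h>0$ there is a Hilbert--Schmidt operator $S_h$, from $L^2(\O)^q$ into a Hilbert space, such that
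\begin{equation}\label{A}
\|u\|\le\|S_hu\|+C_1h\|Pu\|\qquad\text{for all }u\in V .
\end{equation}

\noindent(B$_\kappa$) These operators satisfy, for every $h$-weight $\chi$,
\begin{equation}\label{B}
\|S_h\chi\|_{HS}^2\le C_1\Big(h^{-n}\int_B\chi^2+h^{-\kappa}\Big).
\end{equation}
Here $C_1$ is independent of $h$, and $S_h\chi$ is the operator $u\mapsto S_h(\chi u)$.

\begin{theorem}\label{general}
Under {\rm(A)}, $V$ is compactly imbedded in $L^2$. If in addition $\O$ is H\"older-$\a$, then, as $\l\to\infty$,
\begin{equation}\label{split}
N(\l)=c_P|\O|\l^n+R(\l)+O(\l^{n-\a}).
\end{equation}
If also {\rm(B$_\kappa$)} holds with $\kappa\ge n-\a$, then $R(\l)=O(\l^\kappa)$.
\end{theorem}

\begin{proof}
If $v_k\to0$ weakly in $V$, then $S_hv_k\to0$, and (\ref{A}) gives $\limsup\|v_k\|\le Ch$ for every small $h$. This proves the compactness.

Formula (\ref{split}) follows by integrating Lemma \ref{interior} over $\O\cap\{\delta\ge1/\l\}$. Indeed, by (\ref{tube}), the integral of $1/\delta$ over this set is $O(\l^{1-\a})$, and the rest of $\O$ has measure $O(\l^{-\a})$.

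To estimate $R$, take $\chi=(1+\l\delta)^{-1}$. Then $|\nabla\chi|\le\l\chi$, and $\int_B\chi^2\le C\l^{-\a}$ by (\ref{tube}). Since $P(\chi u)=\chi Pu+P(\nabla\chi)u$, we have, for $\l_j\le\l$,
\begin{align*}
\|P(\chi u_j)\|^2&=\langle Pu_j,P(\chi^2u_j)\rangle+\|P(\nabla\chi)u_j\|^2\\
&=\l_j^2\|\chi u_j\|^2+\|P(\nabla\chi)u_j\|^2\le C\l^2\|\chi u_j\|^2 .
\end{align*}
Choose $h=c/\l$ with $c$ small. Then $\chi$ is an $h$-weight, and (\ref{A}) gives $\|\chi u_j\|\le2\|S_h\chi u_j\|$. As $\chi\ge1/2$ where $\delta<1/\l$, we conclude that
\[
R(\l)\le4\sum_{\l_j\le\l}\|\chi u_j\|^2\le16\|S_h\chi\|_{HS}^2\le C(\l^{n-\a}+\l^\kappa).\qedhere
\]
\end{proof}

We now construct domains for which $R$ is large. Let $p=e_1/4\in\R^{n-1}$. Take a smooth function $0\le\psi\le1$ which equals one on the two balls $B(\pm p,1/20)$ and vanishes outside the two balls $B(\pm p,1/10)$. For a large integer $M$ put $w_j=2^{-Mj}$ and $H_j=w_j^\a$. Divide $[0,1]^{n-1}$ into cubes $Q_z$ of side $w_j$, with centers $z\in Z_j$, and define
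\[
\Phi=\sum_{j\ge1}\Phi_j,\qquad\Phi_j(x')=H_j\sum_{z\in Z_j}\psi\Big(\frac{x'-z}{w_j}\Big).
\]
We have $|\Phi_j(x')-\Phi_j(y')|\le C\min\{w_j^\a,w_j^{\a-1}|x'-y'|\}$, so $\Phi$ is H\"older-$\a$. For large $M$ we also have $0\le\Phi\le1$. Hence
\begin{equation}\label{domains}
\O^\pm=\{x:x'\in(-1,2)^{n-1},\ -3<x_n<\pm\Phi(x')\}
\end{equation}
are H\"older-$\a$ domains. The first is covered with spikes and the second is pierced by pins.

Given $z\in Z_j$, let $c_z=\sum_{i<j}\Phi_i(z)$. On $Q_z$, the terms with $i<j$ vary by at most $CH_j\sum_{k\ge1}2^{-Mk(1-\a)}$ in total. The terms with $i>j$ add at most $H_j\sum_{k\ge1}2^{-Mk\a}$. We fix $M$ so large that both quantities are below $H_j/20$. Introduce the coordinates
\[
\xi=(x'-z)/w_j,\qquad\tau=(x_n\mp c_z)/H_j .
\]
Then, for $x'\in Q_z$ and $|\tau|\le1$,
\begin{equation}\label{inout}
x\in\O^\pm\ \text{ if }\ \tau<\pm\psi(\xi)-\tfrac1{10},\qquad
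x\notin\O^\pm\ \text{ if }\ \tau\ge\pm\psi(\xi)+\tfrac1{10}.
\end{equation}

\begin{lemma}\label{lower}
Let $\O$ be $\O^+$ or $\O^-$, assume {\rm(A)}, and let $0<\beta<1$. Suppose that for all $j$ and $z\in Z_j$ there is $v_z\ne0$ in $L^2(\O)^q$, vanishing outside $\{x'\in Q_z,\ \delta\le w_j\}$, such that
\[
\|\E_\l v_z\|\ge c_0\|v_z\|\qquad\text{whenever }\l\ge C_0w_j^{-\beta},
\]
with fixed $c_0,C_0>0$. Then $R(\l)\ge c\l^{(n-1)/\beta}$ for all large $\l$.
\end{lemma}

\begin{proof}
Take the largest $j$ with $C_0w_j^{-\beta}\le\l$. Then $w_j\le C\l^{-1/\beta}<1/\l$ for large $\l$. The $v_z$, $z\in Z_j$, are orthogonal and vanish outside $X=\O\cap\{\delta<1/\l\}$. Thus
\[
R(\l)=\|\E_\l1_X\|_{HS}^2\ge\sum_{z\in Z_j}\frac{\|\E_\l v_z\|^2}{\|v_z\|^2}\ge c_0^2w_j^{1-n}\ge c\l^{(n-1)/\beta}.\qedhere
\]
\end{proof}

\section{Piola transforms of forms and displacements}\label{s3}

For an open set $G$, we write $H(d,G)$ for the space of square integrable differential forms whose exterior derivative is square integrable. The pull-back $F^*$ by a map $F$ is the contravariant Piola transform on $(n-1)$-forms and the covariant one on $1$-forms.

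\begin{lemma}\label{cartan}
Let $F_s:G\to G$, $0\le s\le1$, be smooth in $(s,x)$. Assume that $F_s-\mathrm{id}$ is $\frac12$-Lipschitz and that $|\partial_sF_s|\le a$. Then the $F_s^*$ are bounded on $L^2(G)$, and there is an operator $T$ on $L^2(G)$ with $\|T\|\le C_na$ such that
\[
F_1^*\w-F_0^*\w=dT\w+Td\w\qquad\text{for all }\w\in H(d,G).
\]
In particular, $T\w\in H(d,G)$.
\end{lemma}

\begin{proof}
For a $k$-form $\w$ with $k\ge1$ define
\[
T\w(x)(v_1,\dots,v_{k-1})=\int_0^1\w(F_s(x))\big(\partial_sF_s(x),DF_s(x)v_1,\dots,DF_s(x)v_{k-1}\big)\,ds,
\]
and put $T=0$ on functions. Each $F_s$ is injective, with $\|DF_s\|\le3/2$ and $\det DF_s\ge2^{-n}$. A change of variables gives the bounds for $F_s^*$ and $T$.

For forms which are smooth in $G$, the identity is Cartan's homotopy formula. By the Meyers--Serrin argument, such forms are dense in $H(d,G)$ for any open set $G$. So the identity holds in general, in the sense of distributions.
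\end{proof}

The symmetric gradient $\ve(u)=\frac12(Du+Du^T)$ is compatible with the Piola transform when the map is affine. Let $\mathcal R$ be the space of infinitesimal rigid motions, which has dimension $n(n+1)/2$.

\begin{lemma}\label{box}
Let $T$ be a box whose base is a cube of side $w$ and whose height is $H$. If $u$ and $\ve(u)$ belong to $L^2(T)$, then
\[
\min_{r\in\mathcal R}\|u-r\|_{L^2(T)}\le C_n\frac{\max\{w,H\}^2}{\min\{w,H\}}\,\|\ve(u)\|_{L^2(T)} .
\]
\end{lemma}

\begin{proof}
We may assume that $T=F\hat T$, where $\hat T$ is the unit cube and $F=\mathrm{diag}(w,\dots,w,H)$. The field $\hat u(\hat x)=F^Tu(F\hat x)$ satisfies $\ve(\hat u)(\hat x)=F^T\ve(u)(F\hat x)F$. In particular, this transform is a bijection of $\mathcal R$.

By Korn's inequality in the cube (see \cite{C}), there is $\hat r\in\mathcal R$ with $\|\hat u-\hat r\|\le C_n\|\ve(\hat u)\|$. To finish, use the following bounds, valid at corresponding points:
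\[
|u-r|\le\frac{|\hat u-\hat r|}{\min\{w,H\}},\qquad|\ve(\hat u)|\le\max\{w,H\}^2|\ve(u)|.\qedhere
\]
\end{proof}

\section{Approximation in domains with a rough boundary}\label{s4}

In this section we verify (A) and (B$_\kappa$) for our two systems.

It is enough to work in one chart. Indeed, let $\zeta_1,\dots,\zeta_I$ be a partition of unity on $\overline\O$, with $\zeta_i\in C_0^\infty(U_i)$ and $0\le\zeta_i\le1$. For $u\in V$, extend $\zeta_iu$ by zero to $G_i$. Then $P(\zeta_iu)\in L^2(G_i)$. Suppose that we have Hilbert--Schmidt operators $S^i_h$ on $L^2(G_i)$ for which (\ref{A}) holds for these functions. Summing over $i$ gives
\[
\|u\|\le\sum_i\|S_h^i\zeta_iu\|+Ch(\|Pu\|+\|u\|).
\]
For small $h$ the last term can be absorbed, so $S_hu=2\sqrt I\,(S_h^i\zeta_iu)_{i=1}^I$ satisfies (\ref{A}). It satisfies (\ref{B}) whenever each $S_h^i$ does. From now on we drop the index $i$ and call $K$ the support of $\zeta$.

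We begin with differential forms. Let $d$ have the maximal domain $H(d,\O)$ and let $d^*$ be its Hilbert space adjoint. For $0\le k\le n$, let $V^k$ be the space of $k$-forms in the domains of both operators, and put $P\w=(d\w,d^*\w)$. Then $P(\xi)^TP(\xi)=|\xi|^2I$. The domain of $d$ is stable under multiplication by Lipschitz functions and, by duality, so is that of $d^*$. Thus we are in the setting of Section \ref{s2}.

\begin{theorem}\label{forms}
If $\O$ has a continuous boundary, then $V^k$ satisfies {\rm(A)}. If $\O$ is H\"older-$\a$, it also satisfies {\rm(B$_\kappa$)} with $\kappa=(n-1)/\a$.
\end{theorem}

\begin{proof}
Let $\w=\zeta u$ with $u\in V^k$. Multiplying $\eta$ by a function in $C_0^\infty(U)$ which equals one near $K$, we see that
\begin{equation}\label{adj}
\langle\w,d\eta\rangle_{L^2(G)}=\langle d^*\w,\eta\rangle_{L^2(G)}\qquad\text{for all }\eta\in H(d,G).
\end{equation}

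Let $\delta_G$ be the distance to the complement of $G$. Take a regularized distance \cite[Chapter VI]{St}, that is, a function $\varrho$ which is smooth in $G$ and satisfies $c\delta_G\le\varrho\le\delta_G$ and $|\nabla\varrho|\le1$. Extended by zero, it is $1$-Lipschitz on $\R^n$. Define
\[
\sigma(x)=\frac{h\,\varrho(x-he_n)}{2\big(h+\varrho(x-he_n)\big)} .
\]
This function is $\frac12$-Lipschitz and smooth in $G$. For $x\in G$ it satisfies
\begin{equation}\label{sigma}
c\min\{h,\delta_G(x-he_n)\}\le\sigma(x)\le\tfrac12\min\{h,\delta_G(x-he_n)\}.
\end{equation}
For $y$ in $Y=\{|y'|<1,\ 1<y_n<2\}$ consider the map
\[
F_y(x)=(x'+\sigma(x)y',\ x_n-hy_n).
\]
If $x\in G$, then $(x'+\sigma(x)y',x_n-h)\in G$ by (\ref{sigma}). Since $G$ is a subgraph, $F_y(x)\in G$ as well.

We join the identity to $F_y$ by moving first down and then sideways. That is, we use the two families $s\mapsto x-shy_ne_n$ and $s\mapsto F_{(sy',y_n)}(x)$. Both satisfy the hypotheses of Lemma \ref{cartan} with $a=2h$. Therefore
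\[
\w-F_y^*\w=dT_y\w+T_yd\w,\qquad\|T_y\|\le Ch .
\]
Taking the scalar product with $\w$ and using (\ref{adj}), we get
\[
\|\w\|^2-\langle F_y^*\w,\w\rangle=\langle T_y\w,d^*\w\rangle+\langle T_yd\w,\w\rangle\le Ch\|\w\|\,\|P\w\| .
\]
Now average over $y$ and recall that $\w$ vanishes outside $K$. This gives
\[
\|\w\|\le\|S\w\|+Ch\|P\w\|,\qquad\text{where}\quad S\w=\frac{1_K}{|Y|}\int_YF_y^*\w\,dy .
\]

It remains to estimate $S$. For fixed $x$, the map $y\mapsto F_y(x)$ is affine, with Jacobian $h\sigma(x)^{n-1}$ in absolute value. Hence $S$ has a kernel $\mathcal K(x,z)$ bounded by $C/(h\sigma(x)^{n-1})$. As a function of $z$, this kernel is supported in a subset of $B(x,3h)$ of measure $|Y|h\sigma(x)^{n-1}$. So, for any $h$-weight $\chi$, (\ref{sigma}) yields
\begin{equation}\label{HS}
\begin{split}
\|S\chi\|_{HS}^2&\le C\int_{K\cap G}\frac{\chi(x)^2}{h\sigma(x)^{n-1}}\,dx\\
&\le\frac C{h^n}\int_K\chi^2+\frac Ch\int_{K\cap G}\frac{dx}{\delta_G(x-he_n)^{n-1}} .
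\end{split}
\end{equation}
The function $\delta_G(\cdot-he_n)$ is continuous and positive on the compact set $K\cap\overline G$. So the last integral is finite, and the choice $\chi=1$ proves (A).

Suppose that $\phi$ is H\"older-$\a$. A point of $G$ at depth $t=\phi(x')-x_n$ satisfies $\delta_G\le t\le\delta_G+C\delta_G^\a$. Thus $\delta_G\ge ct^{1/\a}$ for $t$ in a bounded interval. The last term of (\ref{HS}) is then at most
\begin{equation}\label{depth}
\frac Ch\int_h^Ct^{-(n-1)/\a}\,dt\le Ch^{-(n-1)/\a}.\qedhere
\end{equation}
\end{proof}

We turn to elasticity. Let $\mu>0$ and $2\mu+n\nu>0$. Let $V_L$ be the space of all $u\in L^2(\O)^n$ with $\ve(u)\in L^2$, and choose $P$ so that
\[
|Pu|^2=2\mu|\ve(u)|^2+\nu(\di u)^2 .
\]
This quantity is comparable to $|\ve(u)|^2$, and we are again in the setting of Section \ref{s2}.

Assume that $\phi$ is H\"older-$\a$ with $\a>1/2$. Choose $L\ge1$ such that the oscillation of $\phi$ on any cube of side $\ell$ is at most $L\ell^\a$. Let $\D_j$, $j\ge0$, be the family of dyadic cubes of $\R^{n-1}$ with side $\ell=2^{-j}$. For $Q\in\D_j$ put
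\[
\phi_Q=\inf_Q\phi,\qquad b_Q=\phi_Q-4L\ell^\a ,
\]
and define a box and a column by
\[
T_Q=Q\times(b_Q,\phi_Q),\qquad C_Q=\{x:x'\in Q,\ b_Q<x_n<\phi(x')\}.
\]
If $\hat Q$ is the parent of $Q$, then $0\le\phi_Q-\phi_{\hat Q}\le2L\ell^\a$. Consequently
\begin{equation}\label{gap}
L\ell^\a\le b_Q-b_{\hat Q}\le6L\ell^\a ,
\end{equation}
and
\begin{equation}\label{incl}
T_Q^-:=Q\times(b_Q,b_Q+2L\ell^\a)\subset T_Q\cap T_{\hat Q},\qquad
C_Q\subset Q\times(b_Q,b_Q+5L\ell^\a).
\end{equation}

\begin{lemma}\label{column}
Let $\a>1/2$ and $Q_0\in\D_J$. If $u$ and $\ve(u)$ belong to $L^2(C_{Q_0})$, then
\[
\min_{r\in\mathcal R}\|u-r\|_{L^2(C_{Q_0})}\le C2^{-J(2\a-1)}\|\ve(u)\|_{L^2(C_{Q_0})},
\]
with $C$ depending only on $n$, $\a$ and $L$.
\end{lemma}

\begin{proof}
For $j\ge J$, let $X_j$ be the union of the disjoint columns $C_Q$ with $Q\in\D_j$ and $Q\subset Q_0$. These sets decrease and have empty intersection. Let $r_Q\in\mathcal R$ be the best approximation of $u$ in $L^2(T_Q)$, and let $g_j=r_Q$ on each column $C_Q$ of $X_j$. Write $\epsilon_j=2^{-j(2\a-1)}\|\ve(u)\|_{L^2(C_{Q_0})}$. By Lemma \ref{box},
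\[
\sum_{Q\in\D_j,\ Q\subset Q_0}\|u-r_Q\|_{L^2(T_Q)}^2\le C\epsilon_j^2 .
\]
By (\ref{incl}), the set $X_j\setminus X_{j+1}$ is contained in the union of these boxes. So $\|u-g_j\|_{L^2(X_j\setminus X_{j+1})}\le C\epsilon_j$.

Now let $Q\in\D_{j+1}$, $Q\subset Q_0$. Since $r_Q-r_{\hat Q}$ is affine, (\ref{incl}) and scaling give
\[
\|r_Q-r_{\hat Q}\|_{L^2(C_Q)}\le C\|r_Q-r_{\hat Q}\|_{L^2(T_Q^-)}
\le C\big(\|u-r_Q\|_{L^2(T_Q)}+\|u-r_{\hat Q}\|_{L^2(T_Q^-)}\big).
\]
Squaring and summing over $Q$, we obtain $\|g_{j+1}-g_j\|_{L^2(X_{j+1})}\le C\epsilon_j$. Finally,
\[
(u-g_J)1_{X_J}=\sum_{j\ge J}\Big((u-g_j)1_{X_j\setminus X_{j+1}}+(g_{j+1}-g_j)1_{X_{j+1}}\Big),
\]
where the sum is finite at each point. Since $\a>1/2$, we have $\sum_{j\ge J}\epsilon_j\le C\epsilon_J$, and the lemma follows with $r=r_{Q_0}$.
\end{proof}

\begin{theorem}\label{lame}
If $\O$ is H\"older-$\a$ with $\a>1/2$, then $V_L$ satisfies {\rm(A)} and {\rm(B$_\kappa$)} with $\kappa=(n-1)/(2\a-1)$.
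\end{theorem}

\begin{proof}
Choose $j_0$ with $2^{-j_0}\le h<2^{1-j_0}$. Let $J$ be the least integer $J\ge j_0$ such that $2^{-J(2\a-1)}\le h$. Then $2^J\le Ch^{-1/(2\a-1)}$. Up to a null set, we divide $G$ into pieces of three types.

(a) The sets $Q\times(-\infty,b_Q)$, $Q\in\D_{j_0}$, are cut into cubes of side $2^{-j_0}$.

(b) For $j_0<j\le J$ and $Q\in\D_j$, the box $Q\times(b_{\hat Q},b_Q)$ is cut by horizontal planes into equal boxes of height comparable to $s_j=(h2^{-j})^{1/2}$. This is possible by (\ref{gap}), because the choice of $J$ gives $s_j\le C2^{-j\a}$. Note also that $s_j\ge2^{-j}$.

(c) The columns $C_Q$, $Q\in\D_J$, are left whole.

Let $v=\zeta u$ with $u\in V_L$. On every piece $T$ we have
\begin{equation}\label{piece}
\min_{r\in\mathcal R}\|v-r\|_{L^2(T)}\le Ch\|\ve(v)\|_{L^2(T)} .
\end{equation}
For types (a) and (b) this is Lemma \ref{box}, since $s_j^2/2^{-j}=h$. For type (c) it is Lemma \ref{column}.

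Let $S$ be the orthogonal projection onto the fields which are rigid on each piece meeting $K$ and vanish on the other pieces. Summing the squares of (\ref{piece}) gives $\|v-Sv\|\le Ch\|Pv\|$, which proves (A). Moreover,
\[
\|S\chi\|_{HS}^2=\|\chi S\|_{HS}^2\le\frac{n(n+1)}2\sum_{T\cap K\ne\emptyset}\sup_T\chi^2 .
\]
On a cube of type (a), an $h$-weight satisfies $\sup_T\chi^2\le Ch^{-n}\int_T\chi^2$. These cubes give the first term of (\ref{B}). On the other pieces we use $\chi\le1$. The number of those which meet $K$ is at most
\[
C\sum_{j_0<j\le J}2^{j(n-1)}\frac{2^{-j\a}}{s_j}+C2^{J(n-1)}
\le Ch^{-1/2}2^{J(n-\a-1/2)}+C2^{J(n-1)}\le Ch^{-\frac{n-1}{2\a-1}} .\qedhere
\]
\end{proof}

\section{Application to the Maxwell equations}\label{s5}

Let $N_k$ be the counting function associated with $V^k$, that is, with the Hodge Laplacian on $k$-forms under absolute boundary conditions. In this case $c_P=\binom nk|B_1|/(2\pi)^n$. Since $(n-1)/\a>n-\a$, Theorems \ref{general} and \ref{forms} give the following result.

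\begin{theorem}\label{hodge}
Let $\O\subset\R^n$ be a bounded domain with a continuous boundary, and let $0\le k\le n$. Then $V^k$ is compactly imbedded in $L^2$. If $\O$ is H\"older-$\a$, then
\[
N_k(\l)=\binom nk\frac{|B_1|\,|\O|}{(2\pi)^n}\,\l^n+O(\l^{(n-1)/\a}).
\]
\end{theorem}

Take now $n=3$, and let $H_0(\curl)$ and $H_0(\di)$ be the closures of the test fields in the respective graph norms. With the usual identifications,
\[
V^1=H(\curl)\cap H_0(\di),\qquad V^2=H_0(\curl)\cap H(\di),\qquad V^3=H_0^1(\O).
\]
So the first part of Theorem \ref{hodge} contains the Maxwell compactness property, for both the magnetic and the electric boundary conditions.

A number $\l>0$ is a frequency of the cavity if there is $E\ne0$ in $H_0(\curl)$ with $\curl\curl E=\l^2E$. The function $N_M$ counts these frequencies with multiplicity.

\begin{theorem}\label{maxwell}
Let $0<\a<1$. In every H\"older-$\a$ domain $\O\subset\R^3$,
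\[
N_M(\l)=\frac{|\O|}{3\pi^2}\l^3+O(\l^{2/\a}).
\]
For $\O=\O^-$ there is $c>0$ such that $N_M(\l)\ge\frac{|\O|}{3\pi^2}\l^3+c\l^{2/\a}$ for all large $\l$.
\end{theorem}

\begin{proof}
Let $A$ be the operator associated with $V^2$, and let $\Pi$ be the orthogonal projection onto the divergence free fields, whose orthogonal complement is $\nabla H^1_0(\O)$. The Hodge decomposition reduces $A$, so $\Pi$ commutes with every $\E_\l$. On $\nabla H_0^1(\O)$, the operator $A$ is unitarily equivalent to the Dirichlet Laplacian. On the range of $\Pi$, its nonzero eigenvalues are the squares of the frequencies of the cavity. Its kernel has finite dimension by Theorem \ref{hodge}. Hence
\[
N_M=N_2-N_3+O(1).
\]

The Dirichlet heat kernel is bounded by the free one \cite{Da}. So, for $k=3$, we have $e(x,\l)\le C\l^3$, and (\ref{tube}) and (\ref{split}) give $N_3(\l)=|\O|\l^3/(6\pi^2)+O(\l^{3-\a})$. Using (\ref{split}) for $k=2$ as well, we arrive at
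\begin{equation}\label{NM}
N_M(\l)=\frac{|\O|}{3\pi^2}\l^3+R(\l)+O(\l^{3-\a}),
\end{equation}
where $R$ corresponds to $V^2$. The first assertion follows from Theorems \ref{general} and \ref{forms}. Since $3-\a<2/\a$, the second will follow from (\ref{NM}) once we check the hypothesis of Lemma \ref{lower} with $\beta=\a$.

Fix $z\in Z_j$ and write $w=w_j$, $H=H_j$. Choose a nonzero $a\in C_0^\infty(-\frac34,-\frac14)$, and $\eta\in C_0^\infty(B(p,\frac15))$ with $\eta=1$ on $B(p,\frac18)$. In the coordinates of (\ref{inout}), define
\[
v=a(\tau)\big(\partial_1\eta(\xi),\partial_2\eta(\xi),0\big).
\]
Since $\psi=0$ on the support of $\nabla\eta$, we have $v\in C_0^\infty(\O^-)^3$. The points with $\xi=p$ and $|\tau|\le3/4$ lie outside $\O^-$, so $\delta\le w$ on the support of $v$. Also $\|v\|^2=cw^2H$. The third component of $\curl v$ vanishes, and the other two only involve derivatives in $x_3$. Thus
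\[
\|\curl v\|\le CH^{-1}\|v\| .
\]

Next we show that $\Pi v$ is not small. Take a smooth function $b$ which equals one on $[-\frac9{40},\frac9{40}]$ and vanishes outside $(-\frac{11}{40},\frac{11}{40})$. Take also $g\in C_0^\infty(-\frac1{40},\frac1{40})$ with integral one, and set
\[
W=a(\tau)\,b(\xi_1)\,g(\xi_2)\,e_1 .
\]
The divergence of $W$ is supported where $\xi\in B(\pm p,\frac1{20})$ and $\tau>-\frac34$. By (\ref{inout}), this set does not meet $\O^-$. So $W$ is divergence free in $\O^-$, and $\|W\|^2\le Cw^2H$. On the support of $b'(\xi_1)g(\xi_2)$, the function $\eta$ equals one near $p$ and zero near $-p$. Integrating by parts in $\xi_1$, we find
\[
\langle v,W\rangle=-w^2H\int a^2\iint\eta\,b'g\,d\xi=w^2H\int a^2 .
\]
It follows that $\|\Pi v\|\ge\langle v,W\rangle/\|W\|\ge c_1\|v\|$, with $c_1>0$ independent of $j$ and $z$.

The field $v-\Pi v\in\nabla H_0^1(\O^-)$ belongs to $H_0(\curl)$ and is curl free. Hence $\Pi v\in V^2$ and $\|P\Pi v\|=\|\curl v\|$. By the spectral theorem,
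\[
\|(I-\E_\l)\Pi v\|\le\l^{-1}\|\curl v\|\le\tfrac12c_1\|v\|\qquad\text{if }\l\ge C_0H^{-1}=C_0w^{-\a},
\]
for a suitable $C_0$. For these $\l$ we obtain $\|\E_\l v\|\ge\|\E_\l\Pi v\|\ge\frac12c_1\|v\|$, as required.
\end{proof}

\begin{corollary}
The law {\rm(\ref{wM})} holds in every H\"older-$\a$ domain of $\R^3$ if and only if $\a>2/3$.
\end{corollary}

\section{Application to the Lam\'e equations}\label{s6}

Let $N_L$ be the counting function associated with $V_L$. The eigenvalues of $P(\xi)^TP(\xi)$ are $\mu|\xi|^2$, with multiplicity $n-1$, and $(2\mu+\nu)|\xi|^2$. So $c_P$ is the constant $c_L$ of (\ref{wL}).

\begin{theorem}\label{elastic}
Let $1/2<\a<1$ and $\kappa=(n-1)/(2\a-1)$. In every H\"older-$\a$ domain $\O\subset\R^n$,
\[
N_L(\l)=c_L|\O|\l^n+O(\l^\kappa).
\]
For $\O=\O^+$ there is $c>0$ such that $N_L(\l)\ge c_L|\O|\l^n+c\l^\kappa$ for all large $\l$. If instead $\a\le1/2$, the spectrum of $\O^+$ is not discrete.
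\end{theorem}

\begin{proof}
Since $\kappa>n-\a$, the first assertion follows from Theorems \ref{general} and \ref{lame}.

For the other two we bend one spike at a time. Fix $z\in Z_j$, write $w=w_j$, $H=H_j$, and choose a nonzero $a\in C_0^\infty(\frac14,\frac34)$. In the coordinates of (\ref{inout}), define
\[
v=\Big(a(\tau),0,\dots,0,-\frac wH\big(\xi_1-\tfrac14\big)a'(\tau)\Big)\qquad\text{for }|\xi-p|<\tfrac18,
\]
and $v=0$ elsewhere. The points with $\frac1{10}\le|\xi-p|\le\frac15$ and $\frac14\le\tau\le\frac34$ lie outside $\O^+$. Hence $v$ is smooth in $\O^+$, and $\delta\le w$ wherever $v\ne0$.

The only nonzero entry of $\ve(v)$ is
\[
\ve_{nn}(v)=-\frac w{H^2}\big(\xi_1-\tfrac14\big)a''(\tau).
\]
Since $\O^+$ contains the set $\{|\xi-p|<\frac1{20},\ \frac14<\tau<\frac34\}$, we have $\|v\|^2\ge cw^{n-1}H$. Therefore
\begin{equation}\label{bend}
\|Pv\|\le C\frac w{H^2}\|v\|=Cw^{1-2\a}\|v\| .
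\end{equation}

If $\a>1/2$, this gives $\|\E_\l v\|\ge\frac12\|v\|$ for $\l\ge2Cw^{1-2\a}$. Lemma \ref{lower} with $\beta=2\a-1$, together with (\ref{split}), proves the lower bound.

If $\a\le1/2$, then for each $j$ the estimate (\ref{bend}) provides $w_j^{1-n}$ fields with disjoint supports and with Rayleigh quotients bounded independently of $j$. So the imbedding of $V_L$ in $L^2$ is not compact.
\end{proof}

\begin{corollary}
The law {\rm(\ref{wL})} holds in every H\"older-$\a$ domain of $\R^n$ if and only if $\a>1-\frac1{2n}$.
\end{corollary}

\begin{remark}
The proofs of the upper bounds also apply to Lipschitz domains, that is, to $\a=1$. Only two integrals change, and both become logarithmic: that of $1/\delta$ in the proof of Theorem \ref{general}, and the one in {\rm(\ref{depth})} when $n=2$. Thus, in a Lipschitz domain, the remainders for $N_k$, $N_M$ and $N_L$ are $O(\l^{n-1}\log\l)$.
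\end{remark}

\end{document}
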